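\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ts}{\tilde{s}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
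\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Blocks of modular and super-modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a local theory, one prime at a time, for arbitrary modular categories and for super-modular categories. The $S$-matrix is a commuting product of unitary matrices $S_p$, and we prove that $S_p$ is integral away from $p$. From this we derive a theory of $p$-blocks of simple objects. It gives analogues of the theorems of Frobenius and of Brauer and Feit, and it contains the Cauchy theorem for modular categories as a special case. When the $p$-part of the dimension is bounded, the principal $p$-block has only finitely many possible local modular data, whatever the rank. At the prime $2$, the first case for spin modular categories is Kitaev's $16$-fold way: a super-modular category whose dimension is not divisible by $4$ is split.
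\end{abstract}

\maketitle

\section{Introduction}

The anyons of a two dimensional topological phase of bosons form a modular category. A phase built from electrons, such as a fractional quantum Hall liquid, is described by a super-modular category together with one of its spin modular covers. Bruillard, Galindo, Hagge, Ng, Plavnik, Rowell and Wang \cite{BGH} set up this framework with a view to classification, and conjectured that there are always sixteen covers. The covers were counted by Lan, Kong and Wen \cite{LKW} and shown to exist by Johnson-Freyd and Reutter \cite{JFR}. The problem behind the conjecture remains: what can the categories themselves look like?

The main general tools for this problem are arithmetic. They are the congruence and Galois properties of the $S$- and $T$-matrices \cite{NS2,DLN}, and the Cauchy theorem of \cite{BNRW}, which says that the same primes divide the dimension of the category and the order of $T$. The Cauchy theorem is the key to rank-finiteness, and these tools support the classification of modular data of small rank \cite{NRW}. In finite group theory, Cauchy's theorem is only the first step of a local theory, which continues with the theorems of Sylow, Frobenius and Brauer. Parts of group theory have been carried over to weakly integral categories (see \cite{Bu} for a recent instance). But a general modular category has irrational dimensions and no Sylow subcategories, and the supply of such examples and candidates is growing quickly \cite{RW,Sc}. In this paper we show that a local theory exists for all of them.

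By the congruence property, the $S$-matrix of a modular category $\CC$ is, up to a root of unity, a commuting product $\prod_p S_p$ over the primes. This says nothing about the denominators of the factors in the basis of simple objects. Our main result, Theorem \ref{main}, is that
\[
\text{the entries of $S_p$ lie in }\Z[1/p,\mu_{p^\infty}],
\]
where $\mu_{p^\infty}$ is the group of roots of unity of $p$-power order.

Say that two simple objects are in the same $p$-block if they define the same character of the fusion ring modulo a prime above $p$. We deduce that the $p$-blocks are exactly the diagonal blocks of $S_p$, and that twists in one block differ by elements of $\mu_{p^\infty}$ (Theorem \ref{blocks}). Every block $b$ satisfies the sharp inequality
\[
\sum_{W\in b}p^{-\delta(W)}\le 1,
\]
where $\delta(W)$ is the $p$-adic valuation of $\dim(\CC)/d_W^2$ (Theorem \ref{size}). Blocks with one element give a vanishing theorem for the $S$-matrix, whose special case at the unit object is the Cauchy theorem. We also obtain a finiteness theorem that does not involve the rank (Theorem \ref{finite}), a Frobenius divisibility theorem for all spherical fusion categories (Corollary \ref{spherical}), and a criterion for splitting off the $p$-part of a modular category (Theorem \ref{burnside}).

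The theory also applies to the fermionic quotients of \cite{BGH}, although these need not be fusion categories. At the prime $2$ it shows that a super-modular category is a product of $\sVec$ and a modular category unless its dimension is divisible by $4$ as an algebraic integer (Theorem \ref{split}). The results are local: they do not classify the categories, and we do not know which collections of local factors fit together.

The proof of the main theorem uses a congruence for the trace of a cyclic rotation. That congruence was used to prove Cauchy theorems in \cite{KSZ,NS1,BNRW}, at primes not dividing the order of $T$. The new step is to apply it at an arbitrary prime, on the subring of the fusion ring that commutes with the $p$-part of $T$. The statements about blocks are modelled on those of Brauer, Feit and Osima for finite groups \cite{BF,Na}.

In section 2 we define the local factors and prove their integrality. In section 3 we study blocks. Section 4 treats super-modular categories.

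\section{Local factors of modular data}

All categories are over $\C$. Unitarity is not assumed until section 4.

\subsection{Notation}

Let $\CC$ be a modular category with label set $\Pi$, dimensions $d_X$, twists $\theta_X$, braiding $c$, and $D^2=\dim(\CC)$. Put
\[
\ts_{XY}=\Tr(c_{Y,X}c_{X,Y}),\qquad T=\diag(\theta_X),\qquad \tau=\sum_{X\in\Pi}d_X^2\theta_X^{-1},\qquad S=\ts/\tau .
\]
We recall some standard facts \cite[Chapter 8]{EGNO}, \cite{ENO}. The $d_X$ are nonzero real algebraic integers and the $\theta_X$ are roots of unity. The matrix $S$ is the normalized $S$-matrix $\ts/D$ times a root of unity. It is symmetric and unitary, and $S^2$ is a scalar multiple of the duality permutation, so $S^2$ commutes with $T$. The modular relation reads
\begin{equation}\label{TUT}
S=TUT,\qquad\text{where } U=S^{-1}TS=STS^{-1}.
\end{equation}

Let $K$ be the fusion ring of $\CC$. All matrices act on $K\otimes\C$, with orthonormal basis $\Pi$. The ring homomorphisms $K\to\C$ are the maps $\chi_W(X)=\ts_{WX}/d_W$ for $W\in\Pi$. They take algebraic integer values and identify $K\otimes\C$ with $\C^\Pi$. For $x\in K\otimes \C$ let $N_x$ be multiplication by $x$, and let $M_x=\diag(\chi_W(x))$. Then
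\begin{equation}\label{verlinde}
SN_xS^{-1}=M_x .
\end{equation}
In particular, the coefficient of $\one$ in $x$ is $D^{-2}\sum_W d_W^2\chi_W(x)$.

Given a prime $p$, we choose a prime ideal $\pp$ above $p$ in the ring of all algebraic integers. We write $\OO$ for the localization at $\pp$, and $v$ for the corresponding valuation with $v(p)=1$. The field $\Q(\mu_{p^\infty})$ has only one prime above $p$, so the restriction of $v$ to it does not depend on $\pp$.

\subsection{The local factors}

We will use the following theorem of Ng--Schauenburg and Dong--Lin--Ng.

\begin{theorem}[{\cite{NS2}, \cite[Theorem II]{DLN}}]\label{cong}
There is a root of unity $\omega$ with the following properties.
\begin{enumerate}
\item[(i)] The assignments $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto T/\omega$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)\mapsto U/\omega$ define a representation of $SL(2,\Z)$ that factors through $SL(2,\Z/m)$ for some $m$.
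\item[(ii)] For $\gamma\in\Gal(\overline{\Q}/\Q)$, define a permutation $\hat\gamma$ of $\Pi$ by $\gamma\circ\chi_W=\chi_{\hat\gamma W}$. Then $\theta_{\hat\gamma W}/\omega=\gamma^2(\theta_W/\omega)$.
\end{enumerate}
\end{theorem}

A root of unity $z$ is uniquely a product $z_pz_{p'}$, where $z_p$ has $p$-power order and $z_{p'}$ has order prime to $p$. In the same way we write $T=T_pT_{p'}$ and $U=U_pU_{p'}$, the factors being powers of $T$ and $U$. By \eqref{verlinde}, the matrices $U_p$ and $U_{p'}$ are multiplication by the elements $u_p,u_{p'}\in K\otimes\overline\Q$ defined by
\[
\chi_W(u_p)=(\theta_W)_p,\qquad \chi_W(u_{p'})=(\theta_W)_{p'} .
\]

\begin{definition}
The \emph{local factor} of $\CC$ at $p$ is $S_p=T_pU_pT_p$. We also put $S_{p'}=T_{p'}U_{p'}T_{p'}$.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] The matrices $T_p,U_p$ commute with $T_{p'},U_{p'}$. The local factors commute with each other, $S_{p'}=\prod_{q\ne p}S_q$, and $S=S_pS_{p'}$.
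\item[(ii)] $S_p$ is symmetric and unitary, and $S_pT_pS_p^{-1}=U_p$.
\item[(iii)] The entries of $S_p$ lie in the subfield of $\Q(\mu_{p^\infty})$ generated by $\omega_p$ and the $(\theta_W)_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Take $m$ in Theorem \ref{cong} divisible by the order of $T$. Choose an integer $a$ congruent to $1$ modulo the $p$-part of $m$ and to $0$ modulo its prime-to-$p$ part. The matrices $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\a-1&1\end{smallmatrix}\right)$ commute modulo $m$. Hence $T^a=T_p$ commutes with $U^{1-a}=U_{p'}$. Conjugating by $S$ shows that $U_p$ commutes with $T_{p'}$. For $q\ne p$ the matrices $T_q,U_q$ are powers of $T_{p'},U_{p'}$, so the rest follows from \eqref{TUT}.

(ii): The matrix $U$ is symmetric and unitary by \eqref{TUT}, hence so are $U_p$ and $S_p$. We have $ST_pS^{-1}=U_p$, and $S_{p'}$ commutes with $T_p$.

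(iii): Suppose that $\gamma$ fixes this subfield. By Theorem \ref{cong}(ii), $(\theta_{\hat\gamma W})_p=(\theta_W)_p$. Letting $\gamma$ act on coefficients, we get
\[
\chi_{\hat\gamma W}(\gamma u_p)=\gamma(\chi_W(u_p))=(\theta_W)_p=\chi_{\hat\gamma W}(u_p)
\]
for all $W$. So $\gamma$ fixes $u_p$, and therefore it fixes $U_p$ and $S_p$.
\end{proof}

\subsection{A congruence in the fusion ring}

For a simple object $X$ and $n\ge1$, consider the rotation
\[
R=c_{X,X^{\otimes(n-1)}}\circ(\theta_X\otimes\Id)\colon X^{\otimes n}\to X^{\otimes n}.
\]
Its $n$-th power is the full twist of $n$ ribbons, which is $\theta_{X^{\otimes n}}$. So for $Z\in\Pi$, the operator induced by $R$ on $\Hom(Z,X^{\otimes n})$ has $n$-th power $\theta_Z$. Define
\[
\psi_n(X)=\sum_{Z\in\Pi}\tr\big(R\mid \Hom(Z,X^{\otimes n})\big)\,Z,
\]
and extend $\psi_n$ linearly to $K$. Note that $\psi_1(x)=Tx$. The next lemma is a form of the generalized Bantay formula of \cite{NS2}. We include the argument to fix conventions.

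\begin{lemma}\label{cable}
Let $\mathbf d=\sum_W d_WW$, and let $N_x^t$ be the transpose of $N_x$. For all $x\in K$,
\[
\ts\,\psi_n(x)=T^{-n}N_x^{t}T^n\,\mathbf d .
\]
\end{lemma}

\begin{proof}
We may take $x=X$ simple. The $W$-coordinate of the left side is the invariant of the framed link formed by the closure of $R$ and its braid axis, the axis being colored by $W$ and having framing zero. The $X$-component lies on a standard torus in $S^3$ and carries the framing $n$ induced by that torus. It runs $n$ times along the core of one solid torus and once around it. The axis is the core of the other solid torus. Seen from that side, the $X$-component runs once along the axis and $n$ times around it. Hence the link is also the closure of $\theta_X^n(c_{W,X}c_{X,W})^n$. The double braiding acts on a summand $Y$ of $X\otimes W$ by $\theta_Y/(\theta_X\theta_W)$, so the invariant equals
\[
\sum_{Y\in\Pi}N_{XW}^Y\,d_Y\,(\theta_Y/\theta_W)^n .
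\]
This is the $W$-coordinate of the right side.
\end{proof}

\begin{definition}
Let $A_p=\{x\in K: N_xT_p=T_pN_x\}$.
\end{definition}

This is a subring of $K$. The condition says that $(N_x)_{YW}=0$ whenever $(\theta_Y)_p\ne(\theta_W)_p$, which is a system of linear equations in $x$ with integer coefficients. Therefore $A_p\cap pK=pA_p$, and the same condition defines $A_p\otimes\overline\Q$ and $A_p\otimes \C$. By Lemma \ref{basic}(i),
\begin{equation}\label{uinA}
u_{p'}\in A_p\otimes\overline\Q,\qquad u_q\in A_p\otimes\overline\Q\quad\text{for all primes } q\neq p .
\end{equation}

\begin{proposition}\label{frob}
Let $n>1$ be a power of $p$ that is congruent to $1$ modulo the order of $T_{p'}$. Then $x^n-x\in pA_p$ for all $x\in A_p$. In particular, the ring $A_p/pA_p$ is reduced.
\end{proposition}

\begin{proof}
Let $x=\sum_X x_XX\in A_p$. We have $T^n=T_p^nT_{p'}$, and $N_x^t$ commutes with the diagonal matrix $T_p$. Hence
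\[
T^{-n}N_x^tT^n=T_{p'}^{-1}N_x^tT_{p'}=T^{-1}N_x^tT .
\]
Since $\ts$ is invertible, Lemma \ref{cable} gives $\psi_n(x)=\psi_1(x)=Tx$.

Now we compute $\psi_n(x)$ modulo $\pp$. Roots of unity of $p$-power order are congruent to $1$, so $\theta_Z^n\equiv\theta_Z$ for all $Z\in \Pi$. An eigenvalue $\lambda$ of $R$ on $\Hom(Z,X^{\otimes n})$ satisfies $\lambda^n=\theta_Z\equiv\theta_Z^n$. The $n$-th power map is injective on the residue field, so $\lambda\equiv\theta_Z$. Thus the trace of $R$ on this space is congruent to $\theta_Z\dim\Hom(Z,X^{\otimes n})$, that is, $\psi_n(X)\equiv T(X^n)$. As $K$ is commutative,
\[
Tx=\psi_n(x)\equiv T\Big(\sum_X x_XX^n\Big)\equiv T(x^n)\pmod\pp .
\]
So $x^n-x\in pK\cap A_p=pA_p$.
\end{proof}

\subsection{Integrality}

\begin{lemma}\label{etale}
\begin{enumerate}
\item[(i)] If $\chi_W$ and $\chi_Y$ are congruent modulo $\pp$ on $A_p$, then they are equal on $A_p$.
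\item[(ii)] If $x\in A_p\otimes\overline\Q$ and $\chi_W(x)\in\OO$ for all $W$, then $x\in A_p\otimes\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_r$ be the distinct restrictions of the $\chi_W$ to $A_p$. They define a map $\varphi\colon A_p\otimes\OO\to\OO^r$ that becomes an isomorphism over $\overline\Q$. So $r$ is the rank of $A_p$, and $\varphi$ is an integral extension of rings. By lying over, every ring homomorphism $A_p\to\overline{\mathbb F}_p$ is the reduction of some $\varphi_i$. By Proposition \ref{frob} there are exactly $r$ such homomorphisms. Hence the reductions of the $\varphi_i$ are distinct, which proves (i). Being distinct, they are linearly independent. So the determinant of $\varphi$ is a unit of $\OO$, and $\varphi$ is an isomorphism. This proves (ii).
\end{proof}

\begin{theorem}\label{main}
For every modular category and every prime $p$, the entries of $S_p$ and $S_p^{-1}$ lie in $\Z[1/p,\mu_{p^\infty}]$. Consequently $S_{p'}\in GL_\Pi(\OO)$.
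\end{theorem}

\begin{proof}
Let $q\ne p$ be a prime. By \eqref{uinA}, $u_p\in A_q\otimes\overline\Q$, and the values $\chi_W(u_p)$ are roots of unity. By Lemma \ref{etale}(ii), the coefficients of $u_p$ are integral at every prime above $q$. The same then holds for the entries of $U_p=N_{u_p}$ and of $S_p$. These entries lie in $\Q(\mu_{p^\infty})$ by Lemma \ref{basic}(iii), hence in $\Z[1/p,\mu_{p^\infty}]$. The inverse of $S_p$ is its complex conjugate. The last claim follows from $S_{p'}=\prod_{q\ne p}S_q$.
\end{proof}

\section{Blocks}

\subsection{General properties}

\begin{definition}
Two labels $W,Y$ are in the same \emph{$p$-block} if $\chi_W(x)\equiv\chi_Y(x)\pmod\pp$ for all $x\in K$. The block of $\one$ is the \emph{principal} block. The \emph{defect} of $W$ is $\delta(W)=v(D^2/d_W^2)$.
\end{definition}

Both $d_W$ and $D^2/d_W^2=\sum_X\chi_W(X)\chi_W(X^*)$ are algebraic integers. So the defects are rational numbers with $0\le\delta(W)\le\delta(\one)=v(D^2)$.

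For a block $b$, let $e_b\in K\otimes\overline\Q$ be the idempotent with $\chi_W(e_b)=1$ exactly for $W\in b$. We have
\begin{equation}\label{eb}
e_b\in K\otimes\OO .
\end{equation}
Indeed, by the Chinese remainder theorem there is $x\in K\otimes\OO$ with $\chi_W(x)\equiv1$ on $b$ and $\chi_W(x)\equiv0$ off $b$. The polynomials $g=\prod_{W\in b}(t-\chi_W(x))$ and $h=\prod_{W\notin b}(t-\chi_W(x))$ have unit resultant. So $g_1g+h_1h=1$ for some $g_1,h_1\in\OO[t]$, and $e_b=(h_1h)(x)$.

The next theorem corresponds to Osima's description of the blocks of a finite group \cite[Chapter 3]{Na}.

\begin{theorem}\label{blocks}
For labels $W,Y$ of a modular category, the following are equivalent:
\begin{enumerate}
\item[(i)] $W$ and $Y$ are in the same $p$-block.
\item[(ii)] $\chi_W=\chi_Y$ on $A_p$.
\item[(iii)] There are labels $W=W_0,\dots,W_k=Y$ with $(S_p)_{W_iW_{i+1}}\ne0$ for all $i$.
\end{enumerate}
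In particular, the blocks do not depend on $\pp$. If $W$ and $Y$ are in the same $p$-block, then $\theta_W/\theta_Y\in\mu_{p^\infty}$.
\end{theorem}

\begin{proof}
By \eqref{verlinde}, an element $x$ lies in $A_p\otimes\C$ if and only if $M_x$ commutes with $U_p$. The matrices $U_p$ and $S_p$ have the same nonzero positions. So this holds if and only if $W\mapsto\chi_W(x)$ is constant along chains as in (iii). Hence (ii) and (iii) are equivalent. By Lemma \ref{etale}(i), (i) implies (ii).

For the converse it suffices to show that $e_b\in A_p\otimes\C$ for every block $b$. Let $E=M_{e_b}$, a diagonal matrix of zeros and ones. By \eqref{verlinde},
\[
P:=S_p^{-1}ES_p=S_{p'}N_{e_b}S_{p'}^{-1}.
\]
By Theorem \ref{main} and \eqref{eb}, the first expression has entries in $\Z[1/p,\mu_{p^\infty}]$ and the second has entries in $\OO$. So $P$ has entries in $\Z[\mu_{p^\infty}]$. Now $P$ is an orthogonal projection. Its Galois conjugates are also orthogonal projections, since the Galois group of a cyclotomic field is abelian. Each $P_{WW}$ is thus an algebraic integer with all conjugates in $[0,1]$, so it is $0$ or $1$. From $P_{WW}=\sum_Y|P_{WY}|^2$ we conclude that $P$ is diagonal. Therefore $P$ commutes with $T_p$, and $E$ commutes with $S_pT_pS_p^{-1}=U_p$, as required.

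The statement about twists follows by applying (ii) to $u_{p'}$.
\end{proof}

\subsection{The size of a block}

For $a\in\Q(\mu_{p^\infty})$, let $\langle a\rangle$ be the mean of $|\gamma a|^2$ over the Galois conjugates $\gamma a$. Then
\begin{equation}\label{amgm}
\langle a\rangle\ge p^{2v(a)}\qquad\text{for all nonzero } a\in\Z[1/p,\mu_{p^\infty}].
\end{equation}
To see this, compute in a $p$-power cyclotomic field of degree $k$ containing $a$. The norm of $a$ is a nonzero element of $\Z[1/p]$ of valuation $kv(a)$, so its absolute value is at least $p^{kv(a)}$. Now apply the inequality of arithmetic and geometric means.

We state the next lemma abstractly, because it will also be applied to fermionic quotients. The counting follows the method of Brauer and Feit \cite{BF}.

\begin{lemma}\label{count}
Let $Q$ be a commutative ring with a finite $\Z$-basis $I$ containing $1$, and let $\chi_i\colon Q\to\OO$, $i\in I$, be ring homomorphisms. Suppose that
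\[
\big(a_i\chi_i(j)\big)_{i,j\in I}=GH,
\]
where $a_i\in\overline\Q^\times$, $H\in GL_I(\OO)$, and $G$ is a symmetric unitary matrix over $\Z[1/p,\mu_{p^\infty}]$ with $G_{ij}=0$ unless $\chi_i\equiv\chi_j\pmod\pp$. Let $b\subset I$ be a class for this congruence. Then:
\begin{enumerate}
\item[(i)] The least valuation of an entry in row $i$ of $G$ is $v(a_i)$.
\item[(ii)] If $j\in b$ has $v(a_j)$ minimal in $b$, then $v(G_{ij})=v(a_i)$ for all $i\in b$.
\item[(iii)] $\sum_{i\in b}p^{2v(a_i)}\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): This holds for $GH$ because $\chi_i(1)=1$, and it is preserved by right multiplication by $H^{-1}$.

(ii): Put $y=\sum_k(H^{-1})_{kj}\,k\in Q\otimes\OO$, so that $G_{ij}=a_i\chi_i(y)$ for all $i$. By (i) and symmetry, $v(G_{lj})=v(a_j)$ for some $l$, and necessarily $l\in b$. Since $v(a_l)\ge v(a_j)$, the number $\chi_l(y)$ is a unit of $\OO$. By congruence, $\chi_i(y)$ is a unit for all $i\in b$.

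(iii): Every Galois conjugate of $G$ is unitary, so $\sum_{i\in b}\langle G_{ij}\rangle=1$. Apply (ii) and \eqref{amgm}.
\end{proof}

\begin{theorem}\label{size}
Let $b$ be a $p$-block of a modular category, and let $Z\in b$ have maximal defect in $b$. Then $v((S_p)_{WZ})=-\delta(W)/2$ for all $W\in b$, and
\[
\sum_{W\in b}p^{-\delta(W)}\le1 .
\]
In particular $|b|\le p^{\delta(Z)}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{count} to $S=S_pS_{p'}$, with $a_W=d_W/\tau$. The hypotheses are Theorems \ref{main} and \ref{blocks}, and $2v(a_W)=-\delta(W)$.
\end{proof}

By Lemma \ref{count}(i), $-\delta(W)/2$ is the least valuation in row $W$ of $S_p$. So the defect does not depend on $\pp$, in agreement with \cite{O1}.

\begin{corollary}\label{zero}
For a label $W$, the following are equivalent:
\begin{enumerate}
\item[(i)] $D^2/d_W^2$ is prime to $p$.
\item[(ii)] $\{W\}$ is a $p$-block.
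\item[(iii)] $\ts_{WX}=0$ whenever $p$ divides the order of $\theta_X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{size} shows that (i) implies (ii). If (ii) holds, row $W$ of $S_p$ has a single nonzero entry $a$. Since $a\bar a=1$ and $v(a)=v(\bar a)$, we get $\delta(W)=0$. By Theorem \ref{blocks}, (ii) says that $W$ is an eigenvector of $U_p$, or equivalently that the vector $SW$ is an eigenvector of $T_p$. The eigenvalue can only be $1$, because $\ts_{\one W}\neq0$. This is (iii).
\end{proof}

For $W=\one$, the equivalence of (i) and (iii) is the Cauchy theorem of \cite{BNRW}. The next result says that the local classification at a given defect is a finite problem.

\begin{theorem}\label{finite}
Fix a prime $p$ and a real number $\delta$. As $\CC$ runs over all modular categories with $v(\dim\CC)\le\delta$, the restriction of $(S_p,T_p)$ to the principal $p$-block takes only finitely many values, up to relabeling.
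\end{theorem}

\begin{proof}
The block has at most $p^\delta$ labels. Let $\Theta=\{(\theta_W)_p:W\in\Pi\}$. The vectors $u_p^j=U_p^j\one$ span a space of dimension $|\Theta|$, and they are supported on the principal block. Hence $|\Theta|\le p^\delta$.

By Theorem \ref{cong}(ii), the set $\omega_p^{-1}\Theta$ is stable under all squares in the Galois group. A root of unity of order $p^k$ has at least $p^{k-1}(p-1)/4$ conjugates under these squares. So the orders of the elements of $\omega_p^{-1}\Theta$, which include $\omega_p^{-1}$, are bounded in terms of $p$ and $\delta$. Thus $T_p$ has bounded order, and by Lemma \ref{basic}(iii) the entries of $S_p$ lie in a fixed cyclotomic field. They are integral away from $p$, have valuation at least $-\delta/2$, and have all conjugates in the unit disk. There are finitely many such numbers.
\end{proof}

\subsection{The Frobenius theorem}

\begin{theorem}\label{frobenius}
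Let $\CC$ be a modular category and $\pi$ a set of primes. Let $\Pi_\pi$ be the set of labels $W$ such that every prime factor of the order of $\theta_W$ lies in $\pi$. Then
\[
\frac1{\dim\CC}\sum_{W\in\Pi_\pi}d_W^2
\]
is integral at every prime above every $p\in\pi$.
\end{theorem}

\begin{proof}
For a $p$-block $b$, taking the coefficient of $\one$ in \eqref{eb} gives
\begin{equation}\label{weight}
D^{-2}\sum_{W\in b}d_W^2\in\OO .
\end{equation}
If $p\in\pi$, then $\Pi_\pi$ is a union of $p$-blocks by Theorem \ref{blocks}.
\end{proof}

These results pass to a spherical fusion category $\FF$ through its Drinfeld center $\CC$, which is modular of dimension $(\dim\FF)^2$. The \emph{exponent} of $\FF$ is the order of the $T$-matrix of $\CC$. We need two facts. First, by \cite[Theorem 4.1]{NS1} the Frobenius--Schur indicators of a simple object $Y$ of $\FF$ are
\[
\nu_n(Y)=\frac1{\dim\FF}\sum_{W\in\Pi}\dim\Hom_\FF(W,Y)\,d_W\theta_W^n .
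\]
Second, by \cite[Theorem 2.13]{O2} there is an injection $E\mapsto W_E$ from the irreducible complex representations of the fusion ring $K(\FF)$ to $\Pi$. The ring $K$ acts on $E$, through the forgetful functor, by $\chi_{W_E}$, and $d_{W_E}=\dim\FF/f_E$, where $f_E$ is the formal codegree of $E$.

\begin{corollary}\label{spherical}
Let $\FF$ be a spherical fusion category.
\begin{enumerate}
\item[(i)] If $n$ is divisible by the $p$-part of the exponent of $\FF$, then $\sum_Yd_Y\nu_n(Y)$ is divisible by $\dim\FF$ in $\OO$.
\item[(ii)] Let $b$ be a set of irreducible representations of $K(\FF)$ whose central characters are congruent modulo $\pp$ on the center of $K(\FF)$. Then $\sum_{E\in b}p^{-2v(f_E)}\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i): The quotient is $D^{-2}\sum_Wd_W^2\theta_W^n$. By Theorem \ref{blocks}, $\theta_W^n$ is constant on $p$-blocks, so \eqref{weight} applies.

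(ii): The image of $K$ in $K(\FF)$ is central. So the labels $W_E$ lie in one block, and $\delta(W_E)=2v(f_E)$. Apply Theorem \ref{size}.
\end{proof}

\begin{remark}
For $\FF=\Rep(G)$, the sum in (i) counts the solutions of $g^n=1$. So (i) contains Frobenius's theorem that the number of $p$-elements of $G$ is divisible by the order of a Sylow $p$-subgroup. Divisibility of such sums was studied for Hopf algebras and group-theoretical categories by Shimizu \cite{Sh}. For $G$-graded vector spaces, (ii) gives the Brauer--Feit estimate, in the form that a block of defect $d$ has at most $p^{2d}$ characters.
\end{remark}

\subsection{Subcategories}

We write $\DD'$ for the M\"uger centralizer of a fusion subcategory $\DD\subset\CC$. Recall from \cite{Mu} and \cite[Sections 8.20--8.21]{EGNO} that $W\in\DD'$ if and only if $\chi_W(X)=d_X$ for all $X\in\DD$, that $\dim\DD\cdot\dim\DD'=\dim\CC$, and that $\CC\cong\DD\boxtimes\DD'$ if $\DD$ is modular.

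\begin{proposition}\label{radical}
A fusion subcategory $\DD$ of a modular category has dimension prime to $p$ if and only if it centralizes the principal $p$-block. In particular, there is a unique largest such subcategory.
\end{proposition}

\begin{proof}
Let $r=(\dim\DD)^{-1}\sum_{X}d_XX$, summed over the labels of $\DD$. This is an idempotent with $Xr=d_Xr$ for $X\in\DD$, and $\chi_\one(r)=1$.

Suppose that $\dim\DD$ is prime to $p$. Then $r\in K\otimes\OO$, so $\chi_W(r)\neq0$ for $W$ in the principal block. Hence $\chi_W(X)=d_X$ for all $X\in\DD$, and $W\in\DD'$.

Conversely, suppose that the principal block lies in $\DD'$. Then $u_p=U_p\one$ is supported on $\DD'$. If $(U_p)_{YW}\ne0$, then $Y$ is a summand of $Z\otimes W$ for some $Z\in\DD'$. A loop colored by $X\in\DD$ passes through $Z$ freely, so $\chi_Y(X)=\chi_W(X)$. Thus $M_X$ commutes with $U_p$, that is, $X\in A_p$. By Lemma \ref{etale}(ii), $r\in K\otimes\OO$. Its coefficient of $\one$ is $1/\dim\DD$, and $\pp$ was arbitrary.
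\end{proof}

\begin{theorem}\label{burnside}
Let $\CC$ be a modular category with positive dimensions. Suppose that $\one$ is the only label of twist $1$ in the principal $p$-block. Then $\CC\cong\DD_1\boxtimes\DD_2$, where the labels of $\DD_1$ form the principal $p$-block and $\dim\DD_2$ is prime to $p$.
\end{theorem}

\begin{proof}
Let $b$ be the principal block and $b'=\{X:(\theta_X)_p=1\}$. By Theorem \ref{blocks} and the hypothesis, $b\cap b'=\{\one\}$. The matrix $S_p$ preserves the span of $b$. The matrix $S_{p'}$ commutes with $T_p$, so it preserves the span of $b'$. Therefore
\[
S_{WX}=(S_p)_{W\one}(S_{p'})_{\one X}\qquad(W\in b,\ X\in b').
\]
This gives $\ts_{WX}=d_Wd_X$. Since the dimensions are positive and the eigenvalues of the double braiding are roots of unity, $W$ and $X$ centralize each other. The formula also gives $\sum_{W\in b,X\in b'}|S_{WX}|^2=1$, that is,
\[
\sum_{W\in b}d_W^2\cdot\sum_{X\in b'}d_X^2=D^2 .
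\]
Let $\DD_1$ and $\DD_2$ be the subcategories generated by $b$ and $b'$. As $\DD_2\subset\DD_1'$, we have $\dim\DD_1\cdot\dim\DD_2\le D^2$. So their label sets are exactly $b$ and $b'$, and $\DD_2=\DD_1'$. They intersect trivially, so $\DD_1$ is modular and $\CC\cong\DD_1\boxtimes\DD_2$. The last claim is Proposition \ref{radical}.
\end{proof}

\subsection{Examples}

\begin{example}
For the pointed modular category of a metric group $A$, the $p$-blocks are the cosets of the Sylow $p$-subgroup of $A$. Equality holds in Theorem \ref{size}.
\end{example}

\begin{example}\label{su210}
The category $SU(2)_{10}$ has labels $0,\dots,10$, dimension $24(2+\sqrt3)$, and twists $\theta_j=e^{2\pi i\,j(j+2)/48}$. Its fusion ring is generated by $X_1$, and $\chi_j(X_1)=2\cos\frac{(j+1)\pi}{12}$.

The $2$-blocks are $\{0,1,3,4,6,7,9,10\}$, with all defects $3$, and $\{2,5,8\}$, with defects $2,1,2$. The $3$-blocks are $\{0,6,8\}$, $\{1,5,9\}$ and $\{2,4,10\}$, with all defects $1$, and $\{3\}$ and $\{7\}$, of defect $0$. Equality holds in Theorem \ref{size} in every case. The quotient in Theorem \ref{frobenius} is $2/3$ for $\pi=\{2\}$ and $1/4$ for $\pi=\{3\}$.
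\end{example}

\section{Super-modular categories}

Let $\BB$ be a super-modular category, that is, a unitary ribbon fusion category whose M\"uger center is $\sVec$, generated by a fermion $f$. It is \emph{split} if $\BB\cong\sVec\boxtimes\DD$ with $\DD$ modular. By \cite[Corollary 1.3]{JFR}, $\BB$ has a minimal modular extension $\CC=\BB\oplus\CC_1$ with positive dimensions. We fix one and use the notation of the previous sections for it. Thus $D^2=2\dim\BB$, and $\BB$ is the centralizer of $f$ in $\CC$.

Put $\epsilon_W=1$ for labels in $\BB$ and $\epsilon_W=-1$ for labels in the twisted sector $\CC_1$. By \cite[Section 2.3]{BGH}, tensoring with $f$ acts freely on the labels of $\BB$, and
\begin{equation}\label{signs}
\chi_W(f)=\epsilon_W,\qquad\theta_{fW}=-\epsilon_W\theta_W,\qquad\chi_{fW}(X)=\epsilon_X\chi_W(X).
\end{equation}

\subsection{Blocks of the fermionic quotient}

The fermionic quotient of \cite[Section 2.4]{BGH} has as labels the orbits $[W]=\{W,fW\}$ with $W\in\BB$. Its naive fusion ring is $Q=K(\BB)/(f-\one)$, its $S$-matrix is $[s]_{[W][X]}=2\ts_{WX}/D$, and its dimension is $[D]^2=D^2/4$. The double twists $\theta_W^2$ and the characters $\chi_W$ of $Q$ depend only on $[W]$. We define the $p$-blocks of the quotient by congruence of these characters, and put $\delta[W]=v([D]^2/d_W^2)$.

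\begin{theorem}\label{quotient}
Let $\BB$ be a super-modular category.
\begin{enumerate}
\item[(i)] Up to a root of unity, $[s]$ is a commuting product $\prod_p[S_p]$, where $[S_p]$ is a symmetric unitary matrix over $\Z[1/p,\mu_{p^\infty}]$.
\item[(ii)] If $[W]$ and $[Y]$ are in the same $p$-block, then $\theta_W^2/\theta_Y^2\in\mu_{p^\infty}$.
\item[(iii)] Every $p$-block $b$ of the quotient satisfies $\sum_{[W]\in b}p^{-\delta[W]}\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Let $V^+$ be the subspace of $K\otimes\C$ fixed by $N_f$ and $M_f$. The vectors $W+fW$ with $W\in\BB$ form a real orthogonal basis of $V^+$, and they have equal lengths. Conjugation by $S$ exchanges $N_f$ and $M_f$, so $S$ preserves $V^+$. Its matrix there is $(2S_{WX})$, which is $[s]$ times a root of unity.

For odd $p$, the matrix $T_p$ commutes with $N_f$ and $M_f$ by \eqref{signs}. Hence so does $U_p$, and $S_p$ preserves $V^+$. Since $S=\prod_pS_p$, the factor $S_2$ preserves $V^+$ as well. Let $[S_p]$ be the restriction of $S_p$. Its entries are $(S_p)_{W,X}+(S_p)_{W,fX}$, so Theorem \ref{main} applies.

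(ii): For $X,X'\in\CC_1$ we have $X\otimes X'\in\BB$, so $\chi_W(X)\chi_W(X')\equiv\chi_Y(X)\chi_Y(X')$. Hence $\chi_W\equiv\pm\chi_Y$ on $\CC_1$, with one sign throughout. By \eqref{signs}, $W$ is in the block of $Y$ or of $fY$ in $\CC$. Apply Theorem \ref{blocks}.

(iii): If $[S_p]_{[W][X]}\ne0$, then $W$ is in the block of $X$ or of $fX$ in $\CC$, so $\chi_W\equiv\chi_X$ on $Q$. Apply Lemma \ref{count} with $G=[S_p]$, $H=\prod_{q\neq p}[S_q]$ and $a_{[W]}=2d_W/\tau$.
\end{proof}

In the Ising theory the only object of the twisted sector has dimension $\sqrt2$. No odd prime can divide all the dimensions of a twisted sector in this way.

\begin{corollary}
The ideal of algebraic integers generated by the dimensions of the objects of $\CC_1$ contains a power of $2$.
\end{corollary}

\begin{proof}
Otherwise these dimensions all lie in some $\pp$ above an odd prime $p$. By \eqref{signs}, $f$ is then in the principal $p$-block. Since $\theta_f=-1$, this contradicts Theorem \ref{blocks}.
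\end{proof}

\subsection{The 16-fold way at the prime 2}

By Theorem \ref{finite}, once the $2$-part of $\dim\BB$ is bounded there is a finite list of possible data for the principal $2$-block of $\CC$. We now determine the first case. The minimal modular extensions of $\sVec$ that appear are Kitaev's sixteen theories \cite{Ki}.

\begin{theorem}\label{split}
Let $\BB$ be a super-modular category such that $\dim(\BB)/4$ is not an algebraic integer. Then the principal $2$-block of $\CC$ is the label set of a minimal modular extension of $\sVec$, and
\[
\BB\cong\sVec\boxtimes\DD
\]
for a modular category $\DD$ of dimension prime to $2$.
\end{theorem}

\begin{proof}
Let $p=2$ and choose $\pp$ with $v(\dim\BB)<2$. Then $\delta[W]<1$ for every label of the quotient. By Theorem \ref{quotient}(iii), each block of the quotient has one element. Let $b$ be the principal $2$-block of $\CC$. It is stable under tensoring with $f$ by \eqref{signs}, and under duality because $\chi_{W^*}(X)=\chi_W(X^*)$. It follows that the labels of $b$ in $\BB$ are exactly $\one$ and $f$.

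The element $u=u_2=U_2\one=\sum_Wu_WW$ is a unit vector supported on $b$. Write $u=u^0+u^1$, with $u^0$ supported on $\BB$ and $u^1$ on $\CC_1$. By \eqref{signs},
\[
\chi_W(u^0)+\chi_W(u^1)=(\theta_W)_2,\qquad \chi_W(u^0)-\chi_W(u^1)=-\epsilon_W(\theta_W)_2
\]
for every label $W$. Taking $W=\one$ gives $\chi_\one(u^0)=0$ and $\chi_\one(u^1)=1$, so $u^0=a(\one-f)$ for some $a$. Taking $W\in\CC_1$ gives $2a=(\theta_W)_2$ and $\chi_W(u^1)=0$. The last equation, for all $W\in\CC_1$, implies $fu^1=u^1$. Since $|a|=1/2$, we obtain
\begin{equation}\label{two}
\sum_{W\in b\cap\CC_1}|u_W|^2=\frac12,\qquad\sum_{W\in b\cap\CC_1}u_Wd_W=1,\qquad u_{fW}=u_W\quad(W\in\CC_1).
\end{equation}

Theorem \ref{size} with $Z=\one$ gives $v(u_W)=-\delta(W)/2$ for $W\in b$. In particular $v(D^2)=-2v(a)=2$. Then \eqref{amgm} gives
\[
\langle u_W\rangle\ge\tfrac14\,2^{v(d_W^2)}\ge\tfrac14\qquad(W\in b).
\]
If $fW=W$, then $W\otimes W^*$ is an object of $\BB$ stable under $f$. Since $f$ acts freely on the labels of $\BB$, the number $d_W^2$ is divisible by $2$, and so $\langle u_W\rangle\ge1/2$. Thus every $f$-orbit in $b\cap\CC_1$ contributes at least $1/2$ to the sum $\sum_{W\in b\cap\CC_1}\langle u_W\rangle$, which equals $1/2$ by \eqref{two}. So there is exactly one orbit $\{\sigma,f\sigma\}$, and it contains $\sigma^*$.

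If $f\sigma\neq\sigma$, then \eqref{two} gives $|u_\sigma|=1/2$ and $d_\sigma=1$. So $\sigma$ is invertible, and $\sigma^2\in\{\one,f\}$. If $f\sigma=\sigma$, then \eqref{two} gives $|u_\sigma|^2=1/2$ and $d_\sigma=\sqrt2$, so $\sigma^2=\one\oplus f$. In both cases $b$ is the label set of a fusion subcategory $\mathcal S$ of dimension $4$. It is modular, because $f$ centralizes neither $\sigma$ nor $f\sigma$.

Therefore $\CC\cong\mathcal S\boxtimes\DD$ with $\DD=\mathcal S'$ modular, and the centralizer of $f$ is $\BB\cong\sVec\boxtimes\DD$. The dimension of $\DD$ is prime to $2$ by Proposition \ref{radical}.
\end{proof}

\begin{example}
The bound is sharp. The category $PSU(2)_{10}$ is non-split super-modular \cite[Section 3.2]{BGH}, and its dimension $12(2+\sqrt3)$ is $4$ times a number prime to $2$. The principal $2$-block of its cover $SU(2)_{10}$ has eight labels (Example \ref{su210}), and it is not closed under tensor products.
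\end{example}

This example shows that local factors do not in general come from subcategories. We leave open what they do come from.

\begin{question}
\begin{enumerate}
\item[(i)] Is the restriction of $(S_p,T_p)$ to a block determined by a categorical analogue of the defect group and its fusion system?
\item[(ii)] For fixed $p$, are the defects in a block bounded in terms of its number of labels?
\end{enumerate}
\end{question}

\end{document}
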